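\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scQ}{\mathscr{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tg}{\tilde{g}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Jointly stationary Burgers flows by the maximum principle]{Jointly stationary periodic Burgers flows\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
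Dunlap and Gu proved that the stationary solution of the randomly forced viscous Burgers equation on the circle is differentiable in its mean, and that the derivative is the unique stationary density of a particle diffusing in the flow. We give a short pathwise proof, based on two applications of the maximum principle. It needs neither directed polymers nor mixing estimates. It also treats all values of the mean at once, and bounds the derivative explicitly from above and below.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}

Let $\bT=\R/\Z$, and let $\xi$ be a centered Gaussian noise on a probability space $(\Omega,\mathcal F,\PP)$, with $\EE[\xi(t,x)\xi(s,y)]=\delta(t-s)R(x-y)$ for a smooth function $R$ on $\bT$. We study the Burgers equation
\begin{equation}\label{e.burgers}
\partial_t u=\tfrac12\Delta u+\tfrac12\nabla(u^2)+\nabla\xi,\qquad x\in\bT,
\end{equation}
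under which the mean $\int_\bT u(t,x)\,dx$ is constant in time. Write $u_\theta(t,x;-T)$ for the solution that equals the constant $\theta$ at time $-T$. As $T\to\infty$, it converges to a solution $\scU_\theta$ that is global, meaning defined for all $t\in\R$. This fact goes back to Sinai \cite{Sin91} and is reproved in Proposition~\ref{p.burgers}. The linearization of \eqref{e.burgers} around $\scU_\theta$ is the Fokker--Planck equation
\begin{equation}\label{e.lin}
\partial_t g=\tfrac12\Delta g+\nabla(\scU_\theta g),\qquad t\in\R,\ x\in\bT.
\end{equation}

All our estimates are in terms of one measure of the size of the noise. Set
\begin{equation}\label{e.N}
W(t,x)=\int_0^t\nabla\xi(s,x)\,ds,\qquad
N_t=1+\sup_{t-2\le s\le t}\|W(s)-W(t-2)\|_{C^3(\bT)}.
\end{equation}
The process $N$ is continuous and stationary, and $N_0$ has a Gaussian tail by Fernique's theorem.

\begin{theorem}\label{t.main}
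There is an event of probability one on which the following hold for all $\theta,\lambda,t\in\R$ and $x\in\bT$.

(i) Equation \eqref{e.lin} has exactly one nonnegative global solution $\tg_\theta$ whose integral over $\bT$ is $1$ at all times. This solution is strictly positive, and
\begin{equation}\label{e.bounds}
e^{-12(N_t+|\theta|)}\le\tg_\theta(t,x)\le 12(N_t+|\theta|).
\end{equation}

(ii) The map $\theta\mapsto\scU_\theta(t,x)$ is continuously differentiable, with derivative $\tg_\theta(t,x)$. In particular,
\begin{equation}\label{e.identity}
\scU_\lambda(t,x)-\scU_0(t,x)=\int_0^\lambda\tg_\theta(t,x)\,d\theta .
\end{equation}

Moreover, for each $\theta$ the random field $\tg_\theta$ is spacetime stationary, $\EE\,\tg_\theta(0,0)=1$, and $\tg_\theta(0,0)\in L^p(\Omega)$ for all $p\in[1,\infty)$.
\end{theorem}

This contains the main theorem of Dunlap and Gu \cite[Theorem 1.1]{DG24}. It adds the bounds \eqref{e.bounds} and the validity for all $\theta$ on one event, and its uniqueness statement assumes neither stationarity nor moments.

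We also recover \cite[Theorem 1.2]{DG24}, with convergence in total variation. Fix $\theta$, let $\scP$ be the law of $\scU_\theta$ on $C(\R\times\bT)$, and denote the shifts of this space by $\tau_{(t,x)}\omega=\omega(t+\cdot,x+\cdot)$. Given an environment $\omega$ and an independent Brownian motion $B$, let
\[
dY_t=-\omega(t,Y_t)\,dt+dB_t,\qquad Y_0=0,\qquad\omega_t=\tau_{(t,Y_t)}\omega .
\]
We will see that $\tg_\theta$ is a measurable function of $\scU_\theta$, so $d\scQ=\tg_\theta(0,0)\,d\scP$ defines a probability measure on environments.

\begin{theorem}\label{t.envi}
The process $(\omega_t)_{t\ge0}$ preserves $\scQ$. If $\omega_0$ has law $\scP$, then the law of $\omega_t$ tends to $\scQ$ in total variation as $t\to\infty$.
\end{theorem}

\subsection{Context}

The proof in \cite{DG24} begins by differentiating $u_\theta(t,x;-T)$ in $\theta$. Through the Hopf--Cole transformation, the derivative becomes a spacetime integral against the midpoint density of a directed polymer. This integral is shown to converge as $T\to\infty$, using positive and negative moments of the propagator of the stochastic heat equation, moments of its derivatives, and the exponential mixing proved by Gu and Komorowski \cite{GK21}. Later work treats other settings: Corwin, Gu and Sorensen \cite{CGS24} found the joint law in $\theta$ for spacetime white noise, and Dunlap \cite{Dun25} proved an inviscid analogue of \eqref{e.identity} for Poisson forcing. We know of no other proof of \cite[Theorem 1.1]{DG24}.

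We work instead with the difference quotient $(\scU_\lambda-\scU_\theta)/(\lambda-\theta)$, which is a probability density and solves a Fokker--Planck equation exactly. The key estimate is Lemma~\ref{l.density}: if the drift has oscillation at most $K$, then after unit time every probability density lies between $e^{-K-1}$ and $K+2$. The lower bound gives uniqueness. The upper bound is linear in $K$, so it gives all moments. Compactness and uniqueness then force the difference quotients to converge, and no rate of convergence is needed.

Several of the ingredients are borrowed. Lemma~\ref{l.drift} is the Oleinik--Kruzhkov estimate, in the form given by Boritchev \cite{Bor13} for white-in-time forcing. The closest earlier argument is that of Djurdjevac and Shirikyan \cite{DS23}. They combine that estimate with the Krylov--Safonov Harnack inequality and Doeblin's argument to contract the distance between two solutions of equal mean, along time intervals on which the force is bounded. Proposition~\ref{p.liouville} follows their scheme. Their Harnack constant is not explicit, and they do not vary the mean. The doubling of the space variable in Lemma~\ref{l.density} is Kruzhkov's technique \cite{Kru67}, developed by Andrews and Clutterbuck \cite{AC09} and applied to equations with bounded drift in \cite{LB20}. For time-independent periodic conservation laws, the derivative of the steady state in its mean appears in the work of Dalibard \cite{Dal06}. Finally, the change of variables in Section~\ref{s.envi} is the one used in \cite{DG24}. Our contribution is the explicit barrier of Lemma~\ref{l.density} and its use on difference quotients.

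The noise is smooth in space throughout. We do not treat the separate white noise result \cite[Theorem 1.3]{DG24}, or the convergence rate that is an intermediate step in \cite{DG24}.

\subsection{Organization of the paper}

Section~\ref{s.fp} contains the two maximum principle estimates. Section~\ref{s.ofos} deduces the existence and uniqueness of global solutions, and Section~\ref{s.proof} proves the theorems. A routine compactness lemma is proved in Appendix~\ref{s.app}.

\subsection*{Notations and conventions}
\begin{enumerate}
\item We write $\nabla=\partial_x$, $\|\cdot\|_p=\|\cdot\|_{L^p(\bT)}$, $\|h\|_{C^3}=\max_{k\le3}\|\nabla^kh\|_\infty$ and $\osc h=\max h-\min h$. Functions on $\bT$ are also viewed as periodic functions on $\R$.

\item For a time interval $I$, $\cC(I)$ is the space of functions on $I\times\bT$ whose spatial derivatives of all orders are jointly continuous. \emph{Convergence in $\cC$} means that each of these derivatives converges uniformly on compact sets. We choose a version of $W$ with all paths in $\cC(\R)$.

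\item A solution of \eqref{e.burgers} on $I$ is a function $u\in\cC(I)$ such that $\partial_t(u-W)=\frac12\Delta u+u\nabla u$. We use the standard fact that, for every path $W$, the Cauchy problem with smooth data has a unique solution for all later times, and that it is measurable in $W$; see e.g.\ \cite{Bor13}.

\item For a drift $b\in\cC(I)$, the linear equation
\begin{equation}\label{e.fp}
\partial_tf=\tfrac12\Delta f+\nabla(bf)
\end{equation}
conserves $\int_\bT f$. Given continuous initial data, it has a unique solution that is continuous up to the initial time and classical afterwards. Its fundamental solution is the transition density of $dY=-b(t,Y)\,dt+dB$; see \cite[Chapter 1]{Fri64} and \cite[Section 5.7]{KS91}. By Lemma~\ref{l.compact}, mild solutions with locally bounded $L^1$ norm are classical, so the uniqueness in Theorem~\ref{t.main} holds among mild solutions too.
\end{enumerate}

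\section{Reduction to a Fokker--Planck equation}\label{s.fp}

This section is deterministic. If $u_1$ and $u_2$ solve \eqref{e.burgers} with the same noise, then subtracting the two equations shows that
\begin{equation}\label{e.diff}
f=u_1-u_2\quad\text{solves \eqref{e.fp} with}\quad b=\tfrac12(u_1+u_2).
\end{equation}
For $u_1=u_2=\scU_\theta$, this drift is the one in \eqref{e.lin}. Our aim is the following estimate for all such drifts.

\begin{proposition}\label{p.step}
Let $u_1,u_2$ solve \eqref{e.burgers} on $[t-2,t]$ with means in $[-L,L]$, and put $A=12(N_t+L)$. Let $f$ solve \eqref{e.fp} on $[t-1,t]$ with $b=\frac12(u_1+u_2)$.

(i) If $f(t-1)$ is a probability density, then $e^{-A}\le f(t,x)\le A$ for all $x$.

(ii) If $\int_\bT f=0$, then $\|f(t)\|_1\le(1-e^{-A})\|f(t-1)\|_1$.
\end{proposition}

It follows from Lemmas~\ref{l.drift} and~\ref{l.density} below, with $K=10(N_t+L)$, because $K+2\le A$.

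\subsection{A bound on the drift}

\begin{lemma}\label{l.drift}
If $u$ solves \eqref{e.burgers} on $[t-2,t]$ with mean $\theta$, then
\[
\|u(s)-\theta\|_\infty\le\osc u(s)\le10(N_t+|\theta|),\qquad s\in[t-1,t].
\]
\end{lemma}

\begin{proof}
Shifting time, we may assume that $t=2$ and $W(0)=0$. Put $N=N_2+|\theta|\ge1$ and $v=u-W$, which has mean $\theta$. We will use twice that a periodic function $h$ with $h'\ge-m$ has $\osc h\le m$.

Let $(s,x)$ maximize $-s\nabla v(s,x)$ over $[0,2]\times\bT$, and put $m=-\nabla v(s,x)$. We claim that $sm\le9N$. This is clear unless $s>0$ and $m\ge N$, which we now assume. Since $\nabla v(s,\cdot)\ge-m$, we have $|v(s,\cdot)-\theta|\le m$, and so $|u(s,\cdot)|\le m+N$. At the maximum point,
\[
\nabla^2v=0,\qquad\nabla^3v\ge0,\qquad s\,\partial_s\nabla v\le m.
\]
Hence $|\nabla^2u|\le N$, $\nabla^3u\ge-N$ and $|\nabla u|\ge m-N$ there. Differentiating the equation in $x$ gives
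\begin{align*}
\frac ms\ge\partial_s\nabla v&=\tfrac12\nabla^3u+u\nabla^2u+(\nabla u)^2\\
&\ge-\tfrac12N-(m+N)N+(m-N)^2\ \ge\ m(m-4N).
\end{align*}
Thus $sm\le1+4Ns\le9N$, as claimed. On $[1,2]\times\bT$ it follows that $\nabla v\ge-9N$, hence $\nabla u\ge-10N$, which proves the lemma.
\end{proof}

\subsection{A bound on the density}

\begin{lemma}\label{l.density}
Let $f$ solve \eqref{e.fp} on $[0,T]$ with continuous initial data, and suppose that $\osc b(t)\le K$ for all $t\in[0,T]$. For $t\in(0,T]$, put $a=a(t)=K+1/t$.

(i) If $f(0)$ is a probability density, then $e^{-a}\le f(t,x)\le1+a$ for all $x$.

(ii) If $\int_\bT f=0$, then $\|f(t)\|_1\le(1-e^{-a})\|f(0)\|_1$.
\end{lemma}

\begin{proof}
(i) We bound the mass of an arc in terms of its length $r\in[0,1]$. Define
\[
F(t,x,y)=\int_x^yf(t,z)\,dz,\qquad\beta(t,r)=\frac{1-e^{-a(t)r}}{1-e^{-a(t)}},\qquad\beta(0,r)=1_{r>0}.
\]
We claim that
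\begin{equation}\label{e.arc}
F(t,x,y)\le\beta(t,y-x),\qquad x\le y\le x+1.
\end{equation}
The difference $F(t,x,y)-\beta(t,y-x)$ is upper semicontinuous and is unchanged by $(x,y)\mapsto(x+1,y+1)$, so it attains its maximum. It is nonpositive when $t=0$, and it vanishes when $y-x\in\{0,1\}$. A positive maximum would therefore occur at a point with $t>0$ and $r=y-x\in(0,1)$. At such a point,
\[
f(t,x)=f(t,y)=\beta_r>0,\quad\nabla f(t,y)\le\beta_{rr},\quad-\nabla f(t,x)\le\beta_{rr},\quad\beta_t\le\partial_tF.
\]
Integrating \eqref{e.fp} over $[x,y]$ and using $\beta_{rr}=-a\beta_r$, we get
\[
\beta_t\le\partial_tF=\Big[\tfrac12\nabla f+bf\Big]_x^y\le\beta_{rr}+K\beta_r=-\frac{\beta_r}{t}.
\]
On the other hand, the denominator of $\beta$ decreases in $t$, so
\[
\beta_t\ge\frac{a'(t)\,re^{-ar}}{1-e^{-a}}=-\frac r{at}\cdot\frac{\beta_r}{t}>-\frac{\beta_r}{t},
\]
since $r<1\le at$. This contradiction proves \eqref{e.arc}.

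As \eqref{e.arc} is an equality for arcs of length $0$ and $1$, we may compare the derivatives of its two sides in $y$ at $y=x$ and at $y=x+1$. This gives
\[
e^{-a}\le\frac{ae^{-a}}{1-e^{-a}}=\beta_r(t,1)\le f(t,x)\le\beta_r(t,0)=\frac a{1-e^{-a}}\le1+a .
\]

(ii) Put $m=\frac12\|f(0)\|_1$, which we may assume is positive. Let $f_1,f_2$ solve \eqref{e.fp} starting from the probability densities $f(0)^+/m$ and $f(0)^-/m$. Then $f=m(f_1-f_2)$. By (i), each function $f_i(t)-e^{-a}$ is nonnegative and has integral $1-e^{-a}$. Hence $\|f(t)\|_1\le2m(1-e^{-a})$.
\end{proof}

In particular, for every drift in $\cC$, equation \eqref{e.fp} preserves probability densities, and it does not increase the $L^1$ norm of solutions with integral zero.

\section{One-force-one-solution principles}\label{s.ofos}

We now construct $\scU_\theta$ and $\tg_\theta$, by the same argument in both cases. By Fatou's lemma, $\EE\liminf_{n\to\infty}N_{-n}\le\EE N_0<\infty$, so the event
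\[
\Omega_0=\Big\{\liminf_{t\to-\infty}N_t<\infty\Big\}
\]
has probability one. This is the event of Theorem~\ref{t.main}. Fix a realization in $\Omega_0$, and choose times $t_1,t_2,\dots$ with $t_{j+1}\le t_j-1$ and $\sup_jN_{t_j}<\infty$.

\begin{proposition}\label{p.liouville}
Let $u_1,u_2$ be global solutions of \eqref{e.burgers}, and let $f$ be a global solution of \eqref{e.fp} with $b=\frac12(u_1+u_2)$. If $\int_\bT f=0$ and $\sup_j\|f(t_j)\|_1<\infty$, then $f\equiv0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p.step}(ii), there is $\delta>0$ such that, for all $j$,
\[
\|f(t_j)\|_1\le(1-\delta)\|f(t_j-1)\|_1\le(1-\delta)\|f(t_{j+1})\|_1 .
\]
Iterating gives $f(t_j)=0$ for every $j$. Since $t_j\to-\infty$, we get $f\equiv0$.
\end{proof}

\begin{proposition}\label{p.burgers}
For each $\theta$, equation \eqref{e.burgers} has exactly one global solution $\scU_\theta$ with mean $\theta$. If $T_n\to\infty$ and $u_n$ solves \eqref{e.burgers} on $(-T_n,\infty)$ with mean $\theta_n\to\theta$, then $u_n\to\scU_\theta$ in $\cC$.
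\end{proposition}

\begin{proof}
By Lemma~\ref{l.drift}, the difference $f$ of two global solutions with mean $\theta$ satisfies $\|f(t_j)\|_1\le20(N_{t_j}+|\theta|)$. It vanishes by \eqref{e.diff} and Proposition~\ref{p.liouville}.

Lemma~\ref{l.drift} also shows that, on each compact set, the $u_n$ are uniformly bounded for large $n$. By Lemma~\ref{l.compact}, every subsequence has a further subsequence converging in $\cC$ to a global solution with mean $\theta$. The choice $u_n=u_\theta(\cdot,\cdot;-n)$ gives existence, and uniqueness then gives convergence of the whole sequence.
\end{proof}

Call a solution of \eqref{e.fp} a \emph{density solution} if it is a probability density at every time. Let $g_\theta^T$ be the density solution of \eqref{e.lin} that equals $1$ at time $-T$.

\begin{proposition}\label{p.fp}
For each $\theta$, equation \eqref{e.lin} has exactly one global density solution $\tg_\theta$. If $T_n\to\infty$, $b_n\to\scU_\theta$ in $\cC$, and $f_n$ is a density solution on $(-T_n,\infty)$ with drift $b_n$, then $f_n\to\tg_\theta$ in $\cC$.
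\end{proposition}

\begin{proof}
The difference of two global density solutions has integral zero and $L^1$ norm at most $2$, so it vanishes by Proposition~\ref{p.liouville}. Since $\|f_n(t)\|_1=1$, Lemma~\ref{l.compact} shows that every subsequence of $(f_n)$ has a further subsequence converging in $\cC$ to a global density solution of \eqref{e.lin}. The choice $f_n=g_\theta^n$ gives existence, and uniqueness again gives convergence.
\end{proof}

\section{Proof of Theorems~\ref{t.main} and~\ref{t.envi}}\label{s.proof}

\subsection{Differentiability in the mean}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Part (i) is Proposition~\ref{p.fp} together with Proposition~\ref{p.step}(i), applied with $u_1=u_2=\scU_\theta$.

For part (ii), let $\lambda\ne\theta$. By \eqref{e.diff}, the quotient
\[
\frac{u_\lambda(\cdot,\cdot;-T)-u_\theta(\cdot,\cdot;-T)}{\lambda-\theta}
\]
solves an equation of the form \eqref{e.fp} with initial value $1$, so it is a density solution. Letting $T\to\infty$, we see that $(\scU_\lambda-\scU_\theta)/(\lambda-\theta)$ is a global density solution with drift $\frac12(\scU_\lambda+\scU_\theta)$. As $\lambda\to\theta$, this drift tends to $\scU_\theta$ in $\cC$ by Proposition~\ref{p.burgers}. Proposition~\ref{p.fp} therefore gives
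\[
\frac{\scU_\lambda-\scU_\theta}{\lambda-\theta}\longrightarrow\tg_\theta\quad\text{in }\cC.
\]
The same proposition gives $\tg_\lambda\to\tg_\theta$. So $\theta\mapsto\scU_\theta(t,x)$ is continuously differentiable with derivative $\tg_\theta(t,x)$, and \eqref{e.identity} follows.

It remains to check the statements about the law of $\tg_\theta$. Since $\scU_\theta=\lim_nu_\theta(\cdot,\cdot;-n)$ and $\tg_\theta=\lim_ng_\theta^n$, the field $\scU_\theta$ is a measurable function of the noise, and $\tg_\theta$ is a measurable function of $\scU_\theta$. A spacetime shift of the noise preserves its law and the event $\Omega_0$. By uniqueness, it shifts $\scU_\theta$ and $\tg_\theta$ in the same way, so these fields are jointly stationary. Consequently $\EE\,\tg_\theta(0,0)=\EE\int_\bT\tg_\theta(0,x)\,dx=1$. All moments are finite by \eqref{e.bounds}.
\end{proof}

\subsection{The environment process}\label{s.envi}

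\begin{proof}[Proof of Theorem~\ref{t.envi}]
Let $p_\omega(s,x;t,y)$ be the density of passing from $x\in\bT$ at time $s$ to $y\in\bT$ at time $t$, for the diffusion with drift $-\omega$. Suppose that $\omega_0$ has density $h$ with respect to $\scP$. For bounded measurable $\Phi$, the expectation of $\Phi(\omega_t)$ is
\begin{multline*}
\int_\bT\int h(\omega)\,p_\omega(0,0;t,y)\,\Phi(\tau_{(t,y)}\omega)\,\scP(d\omega)\,dy\\
=\int\Phi(\omega)\Big[\int_\bT h(\tau_{(-t,x)}\omega)\,p_\omega(-t,x;0,0)\,dx\Big]\scP(d\omega).
\end{multline*}
Here we replaced $\omega$ by $\tau_{(-t,-y)}\omega$, which preserves $\scP$, and set $x=-y$. The bracket is thus the density of $\omega_t$. It is the value at $(0,0)$ of the solution of \eqref{e.lin} that starts from $x\mapsto h(\tau_{(-t,x)}\omega)$ at time $-t$.

If $h=\tg_\theta(0,0)$, this initial datum is $\tg_\theta(-t,\cdot)$, and the bracket equals $\tg_\theta(0,0)$. So $\scQ$ is invariant. If $h=1$, the bracket is $g_\theta^t(0,0)$, which tends almost surely to $\tg_\theta(0,0)$ by Proposition~\ref{p.fp}. Scheff\'e's lemma gives convergence in total variation.
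\end{proof}

\appendix
\section{Parabolic smoothing}\label{s.app}

We record the standard regularity statement used above. Let $G_t$ be the kernel of $e^{t\Delta/2}$ on $\bT$. A mild solution of $\partial_tf=\frac12\Delta f+\nabla h$ is a function satisfying
\begin{equation}\label{e.duhamel}
f(t)=G_{t-s}*f(s)+\int_s^t\nabla G_{t-r}*h(r)\,dr,\qquad s<t.
\end{equation}

\begin{lemma}\label{l.compact}
(i) A mild solution of \eqref{e.fp} on an open interval $I$, with locally bounded $L^1$ norm, belongs to $\cC(I)$ and is classical.

(ii) Let $T_n\to\infty$ and $b_n\to b$ in $\cC$. If $f_n$ solves \eqref{e.fp} on $(-T_n,\infty)$ with drift $b_n$, and $\sup_{n,t}\|f_n(t)\|_1<\infty$, then a subsequence converges in $\cC$ to a global solution with drift $b$.

(iii) Let $T_n\to\infty$. If $u_n$ solves \eqref{e.burgers} on $(-T_n,\infty)$, and on each compact set the $u_n$ are uniformly bounded for large $n$, then a subsequence converges in $\cC$ to a global solution.
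\end{lemma}

\begin{proof}
Both equations have the form \eqref{e.duhamel}. For \eqref{e.fp} take $h=bf$, and for \eqref{e.burgers} take $f=u-W$ and $h=\frac12(u^2+\nabla W)$. Let $E_0,E_1,E_2,\dots$ be the spaces $L^1,L^2,C^0,C^{1/2},C^1,C^{3/2},\dots$ on $\bT$. For $t\le1$, convolution with $G_t$ and with $\nabla G_t$ maps $E_k$ to $E_{k+1}$, with norms at most $C_kt^{-1/4}$ and $C_kt^{-3/4}$ respectively. Taking $s=t-\varepsilon$ in \eqref{e.duhamel}, with $\varepsilon\le1$, gives
\[
\|f(t)\|_{E_{k+1}}\le C_{k,\varepsilon}\sup_{t-\varepsilon\le r\le t}\big(\|f(r)\|_{E_k}+\|h(r)\|_{E_k}\big).
\]
A local bound for $f$ in $E_k$ gives one for $h$ in $E_k$. This holds for all $k$ in the linear case, and for $k\ge2$ in the Burgers case, where $E_k$ is an algebra. By induction, every spatial derivative of $f$ is locally bounded, and by the equation it is also locally Lipschitz in time. This proves (i). In (ii) and (iii) these bounds are uniform in $n$, so the Arzel\`a--Ascoli theorem provides a subsequence converging in $\cC$, and \eqref{e.duhamel} passes to the limit.
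\end{proof}

\end{document}
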